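# Variance estimation for the Hirsch index: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hirsch index of $n$ independent citation counts estimates a theoretical index that grows with $n$. Pratelli, Baccini, Barabesi and Marcheselli proposed a nonparametric estimator of its variance and proved consistency when the citation probabilities are locally almost constant. We determine all the laws with unbounded support, discrete or not, for which the estimator is consistent. The same condition is necessary and sufficient for asymptotic normality, for the existence of any nondegenerate limit law, for normality of the studentized index, and for consistency of the bootstrap. Where it fails, no variance estimator is locally uniformly consistent. We also give a confidence interval that is valid for every law and sample size, and that agrees asymptotically with the usual interval when the condition holds.

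*AMS subject classifications:* Primary 62G05; secondary 62G09, 62G20, 62G32.

*Keywords:* Hirsch index, variance estimation, bootstrap, domain of attraction.

## 1. Introduction

Hirsch (2005) summarized a publication record by the largest $h$ such that $h$ papers are cited at least $h$ times each. The index is used to compare scholars, so its sampling variability matters. Following Glänzel (2006), one models the citation counts of $n$ papers as independent copies of a random variable $X$. The empirical index $\widehat H_n$ then estimates a theoretical index $h_n$.

Beirlant and Einmahl (2010) gave sufficient conditions for asymptotic normality when $X$ is continuous, and estimated the variance within the Pareto-type and Weibull-type families. Pratelli, Baccini, Barabesi and Marcheselli (2012), henceforth PBBM, covered integer counts and introduced a nonparametric variance estimator $\widehat V_n$. Put $\psi(j)=P(j-1<X\le j)$. Their main result (Theorem 4.3 of the arXiv version) assumes that

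$$\lim_{k\to\infty}\ \sup_{|j-k|\le M\sqrt k}\left|\frac{\psi(j)}{\psi(k)}-1\right|=0\quad\text{for each }M>0,\tag{1.1}$$

and concludes that

$$\operatorname{Var}[\widehat H_n]\sim\frac{h_n}{(1+n\psi(\lfloor h_n\rfloor))^2},\qquad \frac{\widehat V_n}{\operatorname{Var}[\widehat H_n]}\overset{P}{\longrightarrow}1.\tag{1.2}$$

They also showed that the variance diverges under the weaker condition

$$\sqrt j\,\psi(j)/P(X>j)\to0.\tag{1.3}$$

Baccini et al. (2012) built simultaneous confidence sets under (1.1). As far as we know, (1.1) has not been weakened since.

We replace (1.1) by a condition, called (A) below, that is both necessary and sufficient. For integer counts it lies strictly between (1.1) and (1.3). Theorem 4.1 shows that (A) also characterizes the other usual forms of large-sample inference, and that no competing estimator is locally uniformly consistent at a law where $\widehat V_n$ fails. Theorem 4.2 rules out an estimator consistent at every law. Theorem 4.3 provides confidence intervals that need no condition.

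Some of these conclusions have precedents for other statistics. Mammen (1992) proved that the bootstrap of a linear statistic works exactly when the normal approximation does. Beran (1997) tied bootstrap consistency to stability under local alternatives, and Putter and van Zwet (1996) used category arguments in the study of resampling. Condition (A) resembles the domain-of-attraction conditions for order statistics of Chibisov (1964) and Balkema and de Haan (1978). For a fixed quantile, Ghosh et al. (1984) gave sufficient conditions for consistency of the bootstrap variance.

The main difficulty here is necessity. A variance is a single number, and it may be dominated by large deviations. Theorem 3.1 lets us work only at sample sizes where large deviations are under control. Theorem 3.3 then recovers the shape of the tail from the variance alone. Proofs are in the Appendix.

## 2. Definitions and preliminary results

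Let $X\ge0$ have law $P$, and put $S(x)=P(X>x)$ and $S_-(x)=P(X\ge x)$. As in PBBM, we suppose that $S(x)>0$ for all $x$. This is our only standing assumption. Throughout, $Z$ is standard normal, with density $\varphi$ and distribution function $\Phi$.

For real $t\ge0$, define

$$h(t)=\sup\{x\ge0:tS_-(x)\ge x\},\qquad h_n=h(n).$$

The supremum is attained, and for $t>0$ we have $0<h(t)\le t$ and

$$S(h(t))\le h(t)/t\le S_-(h(t)).\tag{2.1}$$

It follows that $h$ is nondecreasing and $h(t)/t$ is nonincreasing, so $h$ is continuous. Moreover, $h(t)\to\infty$ and $h(t)/t\to0$ as $t\to\infty$.

Let $N(x)$ and $N_-(x)$ count the observations among $X_1,\dots,X_n$ that are $>x$ and $\ge x$, respectively. The empirical index $\widehat H_n=\sup\{x\ge0:N_-(x)\ge x\}$ satisfies

$$\{\widehat H_n>x\}=\{N(x)>x\},\qquad\{\widehat H_n\ge x\}=\{N_-(x)\ge x\}.\tag{2.2}$$

Let $H_n^*$ be the index of a sample of size $n$ drawn with replacement from the data. Write $P^*$ and $\operatorname{Var}^*$ for probability and variance given the data. We study

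$$\widehat V_n=\operatorname{Var}^*[\min(H_n^*,T_n)],\tag{2.3}$$

where the level $T_n\le\infty$ may depend on the data and satisfies $P(T_n\ge2\widehat H_n)\to1$. The choice $T_n=\infty$ gives the ordinary bootstrap variance. If $X$ is integer-valued and $T_n=3\widehat H_n$, then

$$\widehat V_n=\sum_{j=1}^m\widehat p_j(1-\widehat p_j)+2\sum_{1\le j<l\le m}\widehat p_l(1-\widehat p_j),$$

where $m=\min(3\widehat H_n,n)$ and $\widehat p_j=P^*(H_n^*\ge j)$. This is the estimator of PBBM.

Put $\ell(x)=\log(x/S_-(x))$ for $x>0$. Our condition is the following.

**Condition (A).** *There is a positive function $a$ such that, for each real $z$, we have $x+za(x)>0$ for large $x$ and*

$$\lim_{x\to\infty}\sqrt x\,\big[\ell(x+za(x))-\ell(x)\big]=z.$$

It is useful to measure sample size on the scale

$$\kappa(t)=\int_0^t\sqrt{h(r)}\,\frac{dr}{r}.$$

This is an increasing bijection of $[0,\infty)$. Define $\Lambda$ by $\Lambda(\kappa(t))=h(t)$, and set $\Lambda=0$ on $(-\infty,0)$. For $0<t<t'$, the monotonicity of $h(r)/r$ and of $h(r)$ gives

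$$2\big(\sqrt{h(t')}-\sqrt{h(t)}\big)\le\kappa(t')-\kappa(t)\le2\big(\sqrt{t'h(t)/t}-\sqrt{h(t)}\big),\tag{2.4}$$

$$\sqrt{h(t)}\,\log(t'/t)\le\kappa(t')-\kappa(t)\le\sqrt{h(t')}\,\log(t'/t).\tag{2.5}$$

Thus $\sqrt\Lambda$ is Lipschitz with constant $1/2$, and $\kappa(n+1)-\kappa(n)\to0$. Also, for fixed $z$ and $y\to\infty$,

$$\Lambda(y+z)=\Lambda(y)+O\big(\sqrt{\Lambda(y)}\big),\qquad\sqrt{\Lambda(y)}\,\log\frac{\kappa^{-1}(y+z)}{\kappa^{-1}(y)}\to z.\tag{2.6}$$

**Proposition 2.1.** *Condition (A) holds if and only if there is a positive function $D$ such that*

$$\lim_{y\to\infty}\frac{\Lambda(y+z)-\Lambda(y)}{D(y)}=z\quad\text{for each real }z.\tag{2.7}$$

*In that case one may take $D=a\circ\Lambda$, and $a(h_n)\sim h(n+n/\sqrt{h_n})-h_n$.*

## 3. Large-sample behavior for an arbitrary law

A nonconstant nondecreasing function $f:\mathbb R\to\mathbb R$ is called a *profile* of $P$ if there are $y_k\to\infty$, real numbers $b_k$, positive numbers $d_k$ and a constant $K$ such that the functions

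$$f_k(z)=\frac{\Lambda(y_k+z)-b_k}{d_k}$$

satisfy $|f_k(z)|\le Ke^{|z|}$ for all $z$ and $k$, and converge to $f$ at its continuity points.

Every translate of a profile is a profile. Changing $y_k$ by $o(1)$ affects only $K$, so we may take $y_k=\kappa(n_k)$ with integers $n_1<n_2<\cdots$. We then say that $f$ is *attained along* $(n_k)$, and we index $f_n,b_n,d_n$ by the sample size.

Profiles need not describe the law at every sample size, because of the exponential bound in their definition. They nevertheless decide whether (A) holds.

**Theorem 3.1.**

(a) *For each $\varepsilon\in(0,1]$ there is a profile with $f(z)=O(e^{\varepsilon|z|})$.*

(b) *If every profile is affine, then (A) holds.*

(c) *If (A) holds, then $f(z)=z$ is attained along the whole sequence of large integers, with $b_n=h_n$ and $d_n=a(h_n)$.*

For a given $f$, put $v(\zeta)=\operatorname{Var}[f(\zeta+Z)]$. For a profile, this function is positive and continuous.

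**Theorem 3.2.** *Let $f$ be attained along a subsequence. Along that subsequence,*

$$\frac{\operatorname{Var}[\widehat H_n]}{d_n^2}\to v(0),\qquad\left(\frac{\widehat H_n-b_n}{d_n},\frac{\widehat V_n}{d_n^2}\right)\overset{d}{\longrightarrow}\big(f(Z),v(Z)\big).$$

Consistency of $\widehat V_n$ therefore forces $v$ to be constant, and the next result identifies $f$. We know of no reference for it. Tehranchi (2017) reaches the same conclusion when $f$ maps a Brownian motion to a Brownian motion, which is a hypothesis on the whole process.

**Theorem 3.3.** *Let $f$ be nondecreasing and nonconstant, with $f(z)=O(e^{|z|})$. Each of the following conditions implies that $f$ is affine.*

(a) *The function $v$ is constant.*

(b) *The variable $[f(\zeta+Z)-f(\zeta)]/\sqrt{v(\zeta+Z)}$ is standard normal for every continuity point $\zeta$ of $f$.*

## 4. Consistent estimation of the variance

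By *local alternatives* we mean a sequence of laws $Q_n$ with densities $1+g_n$ with respect to $P$, where $|g_n|\le1$ and $\sup_n n\int g_n^2\,dP<\infty$.

**Theorem 4.1.** *For any law $P$ with unbounded support, the following statements are equivalent.*

1. *Condition (A) holds.*
2. *$\widehat V_n/\operatorname{Var}[\widehat H_n]\to1$ in probability.*
3. *$\widehat V_n/c_n\to1$ in probability for some constants $c_n>0$.*
4. *For some constants $m_n$ and $c_n>0$, the sequence $(\widehat H_n-m_n)/c_n$ has a nondegenerate limit law.*
5. *$(\widehat H_n-h_n)/\sqrt{\widehat V_n}\overset{d}{\longrightarrow}\mathcal N(0,1)$.*
6. *$\sup_x|P^*(H_n^*-\widehat H_n\le x)-P(\widehat H_n-h_n\le x)|\to0$ in probability.*
7. *There are statistics $W_n$ such that $W_n/\operatorname{Var}_{Q_n}[\widehat H_n]\to1$ in $Q_n^n$-probability for all local alternatives $(Q_n)$.*

*When these hold, one may take $W_n=\widehat V_n$, and*

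$$\frac{\widehat H_n-h_n}{a(h_n)}\overset{d}{\longrightarrow}\mathcal N(0,1),\qquad \operatorname{Var}[\widehat H_n]\sim a(h_n)^2\sim\big[h(n+n/\sqrt{h_n})-h_n\big]^2.\tag{4.1}$$

In particular, the only possible nondegenerate limit law is the normal one. The result of PBBM is a special case.

**Corollary 4.1.** *Let $X$ be integer-valued. Condition (1.1) implies (A) with*

$$a(x)=\frac{\sqrt x}{1+x\psi(\lfloor x\rfloor)/S_-(x)},$$

*and hence implies (1.2). Condition (A) implies (1.3) and $\operatorname{Var}[\widehat H_n]\to\infty$.*

For a non-integer $X$, the formula of PBBM is (2.3) computed from the rounded data $\lceil X_i\rceil$. Rounding moves the index by at most one. By statement 3 and the divergence of the variance, their estimator is then consistent exactly when the law of $\lceil X\rceil$ satisfies (A).

Statement 7 requires some uniformity. Even without it, no estimator covers all laws.

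**Theorem 4.2.** *There are no statistics $W_n$ such that $W_n/\operatorname{Var}[\widehat H_n]\to1$ in probability for every integer-valued law with unbounded support.*

Confidence intervals can still be obtained by inverting binomial tests, as Thompson (1936) did for the median. For $x\in[0,n]$, let $B_x$ be binomial with parameters $n$ and $x/n$, independent of the data. With probabilities taken over $B_x$ only, put

$$\pi^+(x)=\Pr(B_x\le N_-(x)),\qquad\pi^-(x)=\Pr(B_x\ge N(x)).$$

For $0<\gamma<1$, define

$$C_n=\{x\in[0,n]:\pi^+(x)>\gamma/2,\ \pi^-(x)>\gamma/2\}.$$

**Theorem 4.3.** *The set $C_n$ is an interval, and $P(h_n\in C_n)\ge1-\gamma$ for every law and every $n$. Under (A), its endpoints are*

$$\widehat H_n\pm\Phi^{-1}(1-\gamma/2)\sqrt{\widehat V_n}+o_P(a(h_n)).$$

## 5. Some examples

**Pareto-type laws with gaps.** Let $\alpha>0$ and $\beta>1$. Let $Y$ be integer-valued with $P(Y\ge k)=k^{-\alpha\beta}$ for $k\ge1$, and put $X=\lceil Y^\beta\rceil$. Then

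$$\ell(x)=(1+\alpha)\log x+O(x^{-1/\beta}).$$

Condition (1.1) fails, since $\psi$ vanishes infinitely often. If $\beta<2$, condition (A) holds with $a(x)=\sqrt x/(1+\alpha)$, so $\widehat V_n$ is consistent and $\operatorname{Var}[\widehat H_n]\sim h_n/(1+\alpha)^2$.

If $\beta\ge2$, the expression in (1.3) is asymptotic to $\alpha\beta k^{\beta/2-1}$ at $j=\lceil k^\beta\rceil$. Hence all the statements of Theorem 4.1 fail. The remark in PBBM that Pareto-type laws satisfy (1.1) therefore needs a regularity assumption on the slowly varying factor.

**Condition (1.3) is not sufficient.** Let $X$ be integer-valued with

$$S_-(j)=c\,j^{-\alpha}\exp\big(\alpha j^{-1/2}\sin\sqrt j\big)$$

for large $j$. This sequence is eventually decreasing and $\psi(j)/S(j)=O(1/j)$, so (1.3) holds. As $x\to\infty$ with $\sqrt x\in2\pi\mathbb N$,

$$\sqrt x\,[\ell(x+w\sqrt x)-\ell(x)]\to g(w)=(1+\alpha)w-\alpha\sin(w/2),$$

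locally uniformly in $w$. Under (A) the ratio $a(x)/\sqrt x$ would be bounded, because $\ell(x+a)-\ell(x)\ge\log(1+a/x)$. A limit point $\theta$ of this ratio along these $x$ would satisfy $g(\theta z)=z$ for all $z$, which is impossible. Thus $\widehat V_n$ is inconsistent.

**Weibull laws.** The discretized law with $S_-(j)=\exp(-j^\tau)$ satisfies (1.1) if $\tau<1/2$ and violates (1.3) otherwise. So $\widehat V_n$ is consistent exactly when $\tau<1/2$.

The continuous law with $S(x)=\exp(-x^\tau)$ satisfies (A) for every $\tau>0$, with $a(x)=\sqrt x/(1+\tau x^\tau)$. For this law (2.3) is consistent even when $\tau>1/2$ and the variance tends to zero.

## Appendix

### A.1. Proof of Proposition 2.1

Write $t_z=\kappa^{-1}(y+z)$ and $x=\Lambda(y)$. For $x'>0$, the inequality $\ell(x')\le\log t_z$ is equivalent to $x'\le\Lambda(y+z)$. Fix $z$ and $\varepsilon>0$.

Assume (A). Since $\ell(x)\le\log t_0<\ell(x+\varepsilon a(x))$ and $\varepsilon$ is arbitrary, $\sqrt x(\log t_0-\ell(x))\to0$. By (2.6), $\sqrt x(\log t_z-\ell(x))\to z$. Hence, for large $y$,

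$$x+(z-\varepsilon)a(x)\le\Lambda(y+z)<x+(z+\varepsilon)a(x).$$

This gives (2.7) with $D=a\circ\Lambda$.

Conversely, assume (2.7). Given $x$, choose $y$ with $\Lambda(y)=x$ and put $a(x)=D(y)$. For large $x$, the point $x+za(x)$ lies strictly between $\Lambda(y+z-\varepsilon)$ and $\Lambda(y+z+\varepsilon)$. It is therefore positive, and

$$\log t_{z-\varepsilon}<\ell(x+za(x))\le\log t_{z+\varepsilon}.$$

Subtracting the same inequalities for $z=0$ and using (2.6) gives (A).

By monotonicity, the convergence in (2.7) is locally uniform. By (2.5), $\kappa(n+n/\sqrt{h_n})-\kappa(n)\to1$. The last assertion follows. ∎

### A.2. Proof of Theorem 3.1

Put $D_j=\Lambda(j+1)-\Lambda(j)$ for integers $j\ge0$. Then $D_j=O(j)$ and $\sum_jD_j=\infty$. Call $j$ *$\varepsilon$-dominant* if $D_j>0$ and $D_i\le D_je^{\varepsilon|i-j|}$ for all $i$. For such $j$, the function

$$F_j(z)=\frac{\Lambda(j+z)-\Lambda(j)}{D_j}$$

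satisfies $F_j(0)=0$, $F_j(1)=1$ and $|F_j(z)|\le K_\varepsilon e^{\varepsilon|z|}$. By Helly's theorem, every sequence of $\varepsilon$-dominant integers tending to infinity has a subsequence along which $F_j$ converges to a profile.

(a) For each $k$, let $j(k)$ maximize $D_je^{-\varepsilon|j-k|}$. By the triangle inequality, $j(k)$ is $\varepsilon$-dominant.

Given $J$, there is $i>J$ with $D_ie^{\varepsilon i}>\max_{j\le J}D_je^{\varepsilon j}$, because $\sum_jD_j=\infty$. Then $j(k)>J$ for all $k\ge i$. Hence $j(k)\to\infty$, which proves (a).

(b) Take $\varepsilon=1$. Every limit of $F_j$ along dominant integers is affine, and so equals the identity. Thus $F_j(z)\to z$ locally uniformly as $j\to\infty$ through dominant integers. In particular, $D_{j(k)\pm1}/D_{j(k)}\to1$.

Suppose that $k$ is large and $j(k)\ne k$. Moving $j(k)$ one step towards $k$ multiplies $D_je^{-|j-k|}$ by $e(1+o(1))$, which contradicts maximality. Therefore every large integer is dominant, and $F_j(z)\to z$ locally uniformly along all integers. This gives (2.7) with $D(y)=D_{\lfloor y\rfloor}$, and hence (A).

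(c) By (2.7), $D_{j+1}/D_j\to1$ and $D_{\lfloor\kappa(n)\rfloor}\sim a(h_n)$. The first relation implies that every large integer is $1$-dominant. Together with the second, this gives the exponential bound on $f_n$. The convergence of $f_n$ is (2.7). ∎

### A.3. Proof of Theorem 3.2

Limits are taken along the given subsequence, and $h$ stands for $h_n$. For $z>-\kappa(n)$, put

$$t(z)=\kappa^{-1}(\kappa(n)+z),\qquad x(z)=\Lambda(\kappa(n)+z),\qquad u(z)=x(z)/t(z).$$

Since $f$ is nonconstant, (2.6) gives $d_n=O(\sqrt h)$. Also $b_n=h+O(d_n)$.

Let $q(r)=\sup\{x:S_-(x)\ge r\}$, so that $q(r)\ge x$ if and only if $r\le S_-(x)$. For a distribution function $G$ on $(0,1]$, let $P_G$ be the law of $q(U)$ when $U$ has distribution function $G$. Let $H_G$ be the index of a sample of size $n$ from $P_G$. The uniform $G$ gives $P_G=P$. By (2.1),

$$P_G(X>x(z))\le G(u(z))\le P_G(X\ge x(z)).\tag{A.1}$$

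If $B$ is binomial with parameters $n$ and $G(u(z))$, then (2.2) yields

$$\Pr(H_G>x(z))\le\Pr(B>x(z)),\qquad\Pr(H_G<x(z))\le\Pr(B<x(z)).\tag{A.2}$$

Put $\zeta_n(G)=(nG(h/n)-h)/\sqrt h$. For $C\ge2$ and $\delta>0$, let $\mathcal G_n(C,\delta)$ be the set of $G$ such that, for $u\in[0,1]$:

- (G1) $G(u)\le Cu$;
- (G2) $|G(u)-u|\le Cu/\sqrt h$ whenever $u\ge h/(2n)$;
- (G3) $|n(G(u)-u)/\sqrt h-\zeta_n(G)|\le\delta$ whenever $|nu-h|\le\sqrt h/\delta$.

By (G2), $|\zeta_n(G)|\le C$. For fixed $z$, (2.6) gives $x(z)=h+O(\sqrt h)$ and $nu(z)=x(z)-z\sqrt h+o(\sqrt h)$. Hence, if $\delta_n\to0$,

$$\frac{nG(u(z))-x(z)}{\sqrt h}=\zeta_n(G)-z+o(1)\tag{A.3}$$

uniformly over $G\in\mathcal G_n(C,\delta_n)$.

**Lemma A.1.** *Let $\delta_n\to0$, $G_n\in\mathcal G_n(C,\delta_n)$ and $\zeta_n(G_n)\to\zeta$. For any constants $L_n\in[3h/2,\infty]$, the variable $(\min(H_{G_n},L_n)-b_n)/d_n$ converges to $f(\zeta+Z)$ in distribution, together with its first two moments.*

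*Proof.* Since $(L_n-b_n)/d_n\to\infty$, it suffices to show that $\xi_n=(H_{G_n}-b_n)/d_n$ converges in distribution and has uniformly integrable squares.

For fixed $z$, the variance of $B$ is asymptotic to $h$. By (A.2), (A.3) and the central limit theorem,

$$\limsup\Pr(\xi_n>f_n(z))\le\Phi(\zeta-z),\qquad\limsup\Pr(\xi_n<f_n(z))\le\Phi(z-\zeta).$$

So the quantile of $\xi_n$ of order $\Phi(w)$ eventually lies between $f_n(\zeta+w-\varepsilon)$ and $f_n(\zeta+w+\varepsilon)$. It converges to $f(\zeta+w)$ for almost every $w$, which proves convergence in distribution.

We claim that, for all sufficiently large $z$ and $n$,

$$\Pr(\xi_n>f_n(z))\le e^{-3z},\qquad\Pr(\xi_n<f_n(-z))\le e^{-3z}.\tag{A.4}$$

Since $|f_n(z)|\le Ke^{|z|}$, this gives $\Pr(|\xi_n|>r)=O(r^{-3})$ uniformly in $n$, and proves the lemma.

*Upper tail.* Write $t,x,u$ for $t(z),x(z),u(z)$, and put $\rho=\log(t/n)$ and $\mu=nG_n(u)$. Then $x\ge h$ and $nu=xe^{-\rho}$. By (2.5), $\rho\ge z/\sqrt x$.

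If $t\le2n$, then $x\le2h$ and $u\ge h/(2n)$. For $z\ge3C$, (G2) gives

$$\mu\le xe^{-\rho+C/\sqrt h}\le xe^{-\rho/2}.$$

If $t>2n$, then (G1) gives $\mu\le Cxe^{-\rho}$. Applying (G2) at $\max(u,h/(2n))$ gives $\mu\le2x/3$ for large $n$.

In both cases $\mu\le xe^{-c\rho}$, for some $c\in(0,1/2]$ depending only on $C$. We use Chernoff's bound and the inequality $r-1+e^{-r}\ge\min(r,r^2)/3$ to obtain

$$\Pr(B>x)\le\exp\{-x(c\rho-1+e^{-c\rho})\}\le\exp\{-\tfrac13c^2z\min(z,\sqrt h)\}.$$

With (A.2), this proves the first half of (A.4).

*Lower tail.* If $z\ge\kappa(n)$, the event is empty. Otherwise write $x,u$ for $x(-z),u(-z)$, and put $\mu=nG_n(u)$ and $\Delta=\sqrt{nu}-\sqrt x$. Then $x\le h\le nu$, and (2.4) gives $\Delta\ge z/2$. By (G2) and $\sqrt{nu}\le\sqrt h+\Delta$, for large $n$,

$$\sqrt\mu-\sqrt x\ge\Delta-C\sqrt{nu/h}\ge\Delta/2-C\ge z/4-C.$$

For $z>4C$, Chernoff's bound gives

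$$\Pr(B<x)\le\exp\{-(\mu-x)^2/(2\mu)\}\le\exp\{-(z/4-C)^2/2\}.$$

This proves the second half of (A.4). ∎

The uniform $G$ gives $\operatorname{Var}[\widehat H_n]/d_n^2\to v(0)$. It also gives $\widehat H_n/h\to1$ in probability, so $P(T_n\ge3h/2)\to1$.

Now represent $X_i=q(U_i)$ with independent uniform $U_i$. Let $\widehat G_n$ be the empirical distribution function of the $U_i$, and put $\zeta_n=\zeta_n(\widehat G_n)$. Then $P_{\widehat G_n}$ is the empirical law of the data, and $\zeta_n\overset{d}{\to}Z$.

The process $\widehat G_n(u)/u$ is a nonnegative reverse martingale with mean one and variance at most $1/(nu)$. By Doob's inequalities, (G1) fails with probability at most $1/C$ and (G2) fails with probability at most $2/C^2$.

For fixed $w$, the variable

$$n\big[\widehat G_n((h+w\sqrt h)/n)-\widehat G_n(h/n)\big]/\sqrt h$$

has mean $w$ and variance at most $|w|/\sqrt h$. It is monotone in $w$, so it converges to $w$ locally uniformly in probability. Hence (G3) holds with probability tending to one, for some $\delta_n\to0$.

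By a subsequence argument, the convergence in Lemma A.1 is uniform over $\mathcal G_n(C,\delta_n)$ and over $L_n$, with $\zeta_n(G)$ in place of $\zeta$. Since $C$ can be arbitrarily large,

$$\widehat V_n/d_n^2-v(\zeta_n)\overset{P}{\longrightarrow}0,\qquad d_L\Big(\mathcal L^*\big((H_n^*-b_n)/d_n\big),\,\nu_{\zeta_n}\Big)\overset{P}{\longrightarrow}0.\tag{A.5}$$

Here $d_L$ is the Lévy distance, $\mathcal L^*$ is the law given the data, and $\nu_\zeta$ is the law of $f(\zeta+Z)$.

Finally, (A.1) reads $N(x(z))\le n\widehat G_n(u(z))\le N_-(x(z))$. Fix $z$ and $\varepsilon>0$. By (2.2) and (A.3), outside an event of vanishing probability, $\zeta_n<z-\varepsilon$ implies $\widehat H_n\le x(z)$, and $\zeta_n>z+\varepsilon$ implies $\widehat H_n\ge x(z)$. Apply this on a fine finite grid of continuity points of $f$. Since $f$ is continuous almost everywhere and $\zeta_n\overset{d}{\to}Z$, we obtain

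$$(\widehat H_n-b_n)/d_n-f(\zeta_n)\overset{P}{\longrightarrow}0.\tag{A.6}$$

The theorem follows from (A.5) and (A.6). ∎

### A.4. Proof of Theorem 3.3

(a) Let $v\equiv c$. The convolutions $m=f*\varphi$ and $f^2*\varphi$ extend to entire functions, and

$$m^2=f^2*\varphi-c\tag{A.7}$$

holds on $\mathbb R$, hence on $\mathbb C$. For real $y$ we have $|m'(y)|=|\operatorname{Cov}[Z,f(y+Z)]|\le\sqrt c$. So $m$ grows at most linearly on $\mathbb R$.

We prove by induction on $k\ge2$ that

$$|m(y+i\eta)|^2\le A_k(k+y^2)e^{\eta^2/k}\qquad(y,\eta\in\mathbb R),\tag{A.8}$$

where $A_{k+1}=kA_k/(k-1)+c$.

Since $|\varphi(y+i\eta)|=\varphi(y)e^{\eta^2/2}$, identity (A.7) gives

$$|m(y+i\eta)|^2\le e^{\eta^2/2}(m(y)^2+c)+c.$$

This is (A.8) for $k=2$ and a suitable $A_2$.

Suppose that (A.8) holds for $k$. Then $F(w)=E[m(w+iZ)]$ is entire. The identity

$$E\,e^{(\eta+Z)^2/(2k)}=\sqrt{k/(k-1)}\;e^{\eta^2/(2(k-1))}$$

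gives

$$|F(y+i\eta)|^2\le\frac{k}{k-1}A_k(k+y^2)e^{\eta^2/(k-1)}.$$

Let $Z'$ be an independent copy of $Z$. The law of $Z'+iZ$ is rotation invariant, so the mean value property gives

$$(F*\varphi)(y)=E[m(y+Z'+iZ)]=m(y).$$

Thus $(F-f)*\varphi=0$ on $\mathbb R$. By uniqueness of Laplace transforms, $F=f$ almost everywhere on $\mathbb R$.

We may now shift the contour of integration. For every real $\theta$,

$$(f^2*\varphi)(y+i\eta)=\int_{\mathbb R}F(r+i\theta)^2\,\varphi\big(y-r+i(\eta-\theta)\big)\,dr.$$

The modulus of this integral is at most

$$\frac{k}{k-1}A_k(k+1+y^2)\exp\left\{\frac{\theta^2}{k-1}+\frac{(\eta-\theta)^2}{2}\right\}.$$

For $\theta=(k-1)\eta/(k+1)$ the exponent equals $\eta^2/(k+1)$. By (A.7), this proves (A.8) for $k+1$.

The recursion reads $A_{k+1}/k=A_k/(k-1)+c/k$, so $A_k=O(k\log k)$. Choosing $k=\lceil\eta^2\rceil+2$ in (A.8) shows that $m$ has polynomial growth on $\mathbb C$. By Liouville's theorem it is a polynomial, and its growth on $\mathbb R$ makes it affine. Then $F=m$. Being monotone and almost everywhere equal to $m$, the function $f$ equals $m$.

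(b) Put $\sigma=\sqrt v$. Let $f$ be differentiable at $\zeta$, and take $L>f'(\zeta)/\sigma(\zeta)$. For small $\delta>0$, the variable in (b) has modulus at most $L\delta$ on the event $|Z|\le\delta$. As it is standard normal,

$$\Pr(|Z|\le\delta)\le\Pr(|Z|\le L\delta),$$

so $L\ge1$. Hence $f'\ge\sigma$ almost everywhere. By the Cauchy–Schwarz inequality and integration by parts, for every $\zeta$,

$$\sigma(\zeta)\ge E[Zf(\zeta+Z)]=\int\varphi(r-\zeta)\,df(r)\ge\int\varphi(r-\zeta)f'(r)\,dr\ge E[\sigma(\zeta+Z)].$$

Along a random walk with standard normal steps, $\sigma$ is therefore a nonnegative supermartingale, and it converges almost surely. The walk visits every open interval infinitely often, so the continuous function $\sigma$ is constant. Part (a) applies. ∎

### A.5. Proof of Theorem 4.1

We first record two facts about local alternatives. Put $K=\sup_nn\int g_n^2\,dP$. The likelihood ratio of $Q_n^n$ to $P^n$ has second moment at most $e^K$, so $(Q_n^n)$ is contiguous to $(P^n)$.

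Moreover, $Q_n=P_{G_n}$ with $G_n(u)=\int_0^u(1+g_n(q(r)))\,dr$. We have $G_n(u)\le2u$ and

$$|G_n(u')-G_n(u)-(u'-u)|\le\sqrt{K|u'-u|/n}.$$

Hence $G_n\in\mathcal G_n(C,h_n^{-1/8})$ for some $C$ and all large $n$, and Lemma A.1 applies.

Assume (A). By Theorem 3.1(c), we can use $f(z)=z$ and $v\equiv1$ along the whole sequence. Theorem 3.2 and Proposition 2.1 give (4.1) and statements 2–5. Statement 6 follows from (A.5), (A.6) and Pólya's theorem. Lemma A.1 gives $\operatorname{Var}_{Q_n}[\widehat H_n]\sim a(h_n)^2$, and contiguity then gives statement 7 with $W_n=\widehat V_n$.

Statement 2 implies statement 3. By Theorem 3.1(b), it remains to show that each of statements 3–7 forces an arbitrary profile $f$ to be affine. We work along a subsequence attaining $f$.

*Statement 3.* By Theorem 3.2, the deterministic sequence $c_n/d_n^2$ converges in distribution to $v(Z)$. So $v$ is constant, and Theorem 3.3(a) applies.

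*Statement 4.* By Theorem 3.2 and convergence of types, the laws of $f(Z)$ for different profiles are all of one type. Profiles are monotone, so any two of them agree almost everywhere up to an increasing affine map. In particular,

$$f(\zeta+\cdot)=\alpha(\zeta)f+\beta(\zeta)\quad\text{almost everywhere},\qquad\alpha(\zeta)>0.$$

The function $\alpha$ is multiplicative, and $\alpha^2=v/v(0)$ is continuous. Thus $v(\zeta)=v(0)e^{2\lambda\zeta}$ for some real $\lambda$.

Comparison with the profiles of Theorem 3.1(a) gives $f(z)=O(e^{\varepsilon|z|})$, and hence $v(\zeta)=O(e^{2\varepsilon|\zeta|})$, for every $\varepsilon\in(0,1]$. Therefore $\lambda=0$, and Theorem 3.3(a) applies.

*Statement 5.* Let $\zeta$ be a continuity point of $f$. Along a subsequence attaining $f(\zeta+\cdot)$, we have $(h_n-b_n)/d_n\to f(\zeta)$. By Theorem 3.2, the studentized index converges in distribution to the variable in Theorem 3.3(b). That variable is therefore standard normal, and $f$ is affine.

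*Statement 6.* Pass to a further subsequence along which $f_n(0)$ converges, say to $c$. Then $(\widehat H_n-h_n)/d_n\overset{d}{\to}f(Z)-c$. By (A.5) and (A.6), statement 6 forces $f(\zeta+Z)-f(\zeta)$ to have the law of $f(Z)-c$ for almost every $\zeta$. So $v$ is constant.

*Statement 7.* Choose continuity points $z_1<z_2$ with $f(z_1)<f(z_2)$. In the notation of Section A.3, $x(z_1)<x(z_2)$ for large $n$. Put $p_n=S_-(x(z_2))$. By (2.1), $u(z_2)\le p_n\le u(z_1)$, so $np_n=h_n+O(\sqrt{h_n})$.

For a fixed real $\zeta$, define

$$g_n=\frac{\zeta}{\sqrt{h_n}}\cdot\frac{I_{[x(z_2),\infty)}-p_n}{1-p_n}\tag{A.9}$$

for large $n$ in the subsequence, and put $g_n=0$ otherwise. Along the subsequence, $n\int g_n^2\,dP\to\zeta^2$ and

$$G_n(u)-u=\frac{\zeta}{\sqrt{h_n}}\min\left(u,\frac{p_n(1-u)}{1-p_n}\right).$$

Thus $\zeta_n(G_n)\to\zeta$, and Lemma A.1 gives

$$\operatorname{Var}_{Q_n}[\widehat H_n]/\operatorname{Var}_P[\widehat H_n]\to v(\zeta)/v(0).\tag{A.10}$$

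Statement 7 applies both to $(Q_n)$ and to the constant sequence $P$. By contiguity, the ratio in (A.10) must tend to one. So $v$ is constant. ∎

### A.6. Proof of Corollary 4.1

Assume (1.1), and put $k=\lfloor x\rfloor$ and $\lambda=\psi(k)/S_-(x)$. For every $M$, we have $S_-(x)\ge(M-o(1))\sqrt k\,\psi(k)$. Hence $\lambda=o(x^{-1/2})$.

The function $a=\sqrt x/(1+x\lambda)$ therefore tends to infinity, and it satisfies $a\le\sqrt x$ and $a\lambda\le x^{-1/2}$. By (1.1),

$$S_-(x)-S_-(x+za)=(z+o(1))\,a\,\psi(k).$$

It follows that

$$\sqrt x\,[\ell(x+za)-\ell(x)]=(z+o(1))\,a\,(x^{-1/2}+\sqrt x\,\lambda)=z+o(1),$$

which is (A). Since $S(x)/S_-(x)\to1$, (2.1) gives $nS_-(h_n)\sim h_n$. Now (1.2) follows from Theorem 4.1.

Next assume (A). For every $\varepsilon>0$,

$$\log\big(1+\psi(j)/S(j)\big)=\ell(j+)-\ell(j)\le\ell(j+\varepsilon a(j))-\ell(j).$$

This gives (1.3). Finally, $\widehat H_n$ is integer-valued and has the continuous limit law in (4.1), so $a(h_n)\to\infty$. ∎

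### A.7. Proof of Theorem 4.2

Let $\mathcal P$ be the set of laws on the nonnegative integers that charge every point, with the total variation metric. It is a $G_\delta$ subset of a complete metric space, so it is a Baire space. The function $\sigma_n^2(P)=\operatorname{Var}_P[\widehat H_n]$ is positive and continuous on $\mathcal P$. By Fatou's lemma, the sets

$$\mathcal F_M=\big\{P\in\mathcal P:P^n\big(|W_n/\sigma_n^2(P)-1|>\tfrac14\big)\le\tfrac14\text{ for all }n\ge M\big\}$$

are closed. If $W_n$ is consistent at every law, these sets cover $\mathcal P$, and one of them has nonempty interior. By modifying a remote tail, we find an interior point $P$ of that set with $S_-(j)=c2^{-j}$ for large $j$.

For this law and large $j$, $h(t)=j$ on $[t_j,2t_j]$, where $t_j=j/S_-(j)$. The function $h$ rises from $j-1$ to $j$ on $[(1-1/j)t_j,t_j]$. On the scale $\kappa$, these intervals have lengths $\sqrt j\log2$ and $O(j^{-1/2})$, respectively.

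Taking $y_j=\kappa(t_j)$, $b_j=j-1$ and $d_j=1$ shows that $I_{[0,\infty)}$ is a profile. Its variance function is $\Phi(\zeta)\Phi(-\zeta)$. A suitable translate therefore satisfies $v(1/4)/v(0)<1/2$.

Along a subsequence attaining this translate, define $Q_n$ by (A.9) with $\zeta=1/4$. Since $Q_n\to P$, both laws belong to $\mathcal F_M$ for large $n$. By (A.10), $\sigma_n^2(Q_n)<\sigma_n^2(P)/2$ for large $n$. The events

$$\{|W_n/\sigma_n^2(P)-1|\le\tfrac14\}\qquad\text{and}\qquad\{|W_n/\sigma_n^2(Q_n)-1|\le\tfrac14\}$$

are then disjoint. So $P^n$ and $Q_n^n$ are at total variation distance at least $1/2$. However, this distance is at most

$$\tfrac12\Big[\big(1+\textstyle\int g_n^2\,dP\big)^n-1\Big]^{1/2}\longrightarrow\tfrac12\big(e^{1/16}-1\big)^{1/2}<\tfrac12,$$

a contradiction. ∎

### A.8. Proof of Theorem 4.3

The function $\pi^+$ is nonincreasing and $\pi^-$ is nondecreasing, so $C_n$ is an interval. By (2.1), $N_-(h_n)$ is stochastically at least $B_{h_n}$, and $N(h_n)$ is stochastically at most $B_{h_n}$. Each of the events $\{\pi^\pm(h_n)\le\gamma/2\}$ thus has probability at most $\gamma/2$. This proves the coverage bound.

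Assume (A), and use the notation of Section A.3 with $f(z)=z$. For fixed $z$ and $\varepsilon>0$, we eventually have $x(z-\varepsilon)<x(z)<x(z+\varepsilon)$. By (A.1),

$$n\widehat G_n(u(z+\varepsilon))\le N(x(z))\le N_-(x(z))\le n\widehat G_n(u(z-\varepsilon)).$$

Since $\sqrt\Lambda$ is Lipschitz, $|x(z\pm\varepsilon)-x(z)|\le(\varepsilon+o(1))\sqrt{h_n}$. Hence (A.3) shows that both counts equal $x(z)+(\zeta_n-z+o_P(1))\sqrt{h_n}$. The normal approximation to $B_{x(z)}$ gives

$$\pi^\pm(x(z))=\Phi(\pm(\zeta_n-z))+o_P(1).$$

By monotonicity and the tightness of $\zeta_n$, the endpoints of $C_n$ are $x(\zeta_n\pm\Phi^{-1}(1-\gamma/2)+o_P(1))$. The conclusion follows from (2.7), (A.5) and (A.6). ∎
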